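\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Dilute defects in viscous Hamilton--Jacobi equations]{First-order expansion of the ergodic constant for viscous Hamilton--Jacobi equations with dilute defects}
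\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the first-order effect of rare defects on the ergodic constant of a periodic viscous Hamilton--Jacobi equation in dimension $d\geqslant2$, with uniformly elliptic diffusion and uniformly convex Hamiltonian. The defects are copies of a compactly supported potential $V$, placed on $R\Z^d$ or at Bernoulli sites of density $\eta$. For $V\geqslant0$ we identify both coefficients in all cases. For $V$ of arbitrary sign we do so whenever the relevant free critical value lies below the periodic one. For nonzero effective drift, the Bernoulli coefficient is a scattering amplitude given by the problem with one defect. The periodic coefficient is the same, except in the plane when the drift has rational direction. There, energy escapes from the defects and the coefficient solves a Kronig--Penney equation. The proofs separate the retained and the escaping parts of suitable measures.
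\end{abstract}
\maketitle

\section*{Introduction}

This paper concerns the ergodic constant of the equation
\[
 -\tr\big(A(x)D^2u\big)+H(x,Du)-\sum_{k\in S}V(x-k)=c\qquad\text{in }\R^d,
\]
where $A$ and $H$ are $\Z^d$--periodic in space, $A$ is positive definite, $H$ is uniformly convex in the momentum, $V$ has compact support, and $S\subset\Z^d$ is sparse. We denote this constant by $c(H)$ when $S$ is empty, by $c_R$ when $S=R\Z^d$, and by $c_\eta$ when the sites belong to $S$ independently with probability $\eta$. The problem is to decide whether the limits
\begin{equation}\tag{L}\label{eq:L}
 \lim_{R\to\infty}R^d\big(c(H)-c_R\big),\qquad
 \lim_{\eta\to0}\eta^{-1}\big(c(H)-c_\eta\big)
\end{equation}
exist, to compute them, and to see whether they agree.

Cardaliaguet, Le Bris and Souganidis \cite{CLS} posed this problem for first-order equations, that is for $A=0$, with $V\geqslant0$. They proved that both quotients are bounded. They also proved that both tend to zero when $d\geqslant2$, provided the Mather measure is unique and has full support and nonzero rotation vector. The explanation is that optimal curves can go around a defect. They contrast this with linear elliptic equations in divergence form, where the first-order term does not vanish and is obtained by placing a single defect in a large periodic box; see \cite{ALB,Mou,DG}.

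Viscous Hamilton--Jacobi equations lie between these two classes, and to our knowledge the limits \eqref{eq:L} have not been determined for them. Achdou and Le Bris \cite{AL} homogenize first-order equations with one defect, and point to the viscous case as a harder extension. Braides, Dal Maso and Le Bris \cite{BDL} recently showed, for a viscous equation with quadratic Hamiltonian, that a localized nonnegative defect leaves the homogenized equation unchanged. This is a statement at order zero.

When $A=I$ and $H=|p+q|^2$, the equation can be linearized, and $c_\eta$ is a quenched free energy of Brownian motion in a random potential \cite{Sz}. For this model and its lattice version, the Lyapunov exponents in small potentials are studied in \cite{KMZ,Ru,MM}. Kubota \cite{Ku} used Russo's formula to bound their increments with respect to the Bernoulli parameter. These works rely on the Feynman--Kac formula, which is not available for general $H$.\smallskip

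Our results involve two quantities. One is the effective drift $\bar b$ of the optimal diffusion for the periodic problem. The other is a scattering amplitude $\fa(V)$, defined in \eqref{eq:a} from the problem with one defect. It satisfies $\fa(V)>0$ if $V\geqslant0$ and $V\not\equiv0$. For $V\geqslant0$ the limits \eqref{eq:L} always exist, and they are as follows.
\[
\begin{array}{l|c|c}
 &\text{periodic}&\text{Bernoulli}\\ \hline
 d\geqslant3,\ \bar b\ne0&\fa(V)&\fa(V)\\
 d=2,\ \bar b\ne0\text{ of irrational direction}&\fa(V)&\fa(V)\\
 d=2,\ \bar b\ne0\text{ of rational direction}&\gamma\xi^2,\ \text{ where }\gamma\,\xi\tan\xi=\fa(V)&\fa(V)\\
 d\geqslant3,\ \bar b=0&\fa(V)&0\\
 d=2,\ \bar b=0&0&0
\end{array}
\]
The constant $\gamma>0$ is explicit and does not depend on $V$. Thus viscosity produces a nonzero first-order term. Moreover, in the third and fourth lines, a single defect in a large periodic box does not predict the random coefficient.

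The first three lines remain valid for potentials of arbitrary sign, provided the relevant free critical value is smaller than $c(H)$; see Theorems~\ref{thm:per} and~\ref{thm:ber}. If it is larger, the ergodic constants do not converge to $c(H)$ at all (Proposition~\ref{prop:zero}).

The main difficulty is that the effect of a defect is not local. Each defect leaves a long wake. In a periodic array the wakes overlap, and in the Bernoulli model the optimal diffusion can adapt to the configuration over long distances.

We handle this with an idea of Davini \cite[Proposition~3.3]{Dav}, introduced for the vanishing discount problem. He takes two limits of the same measures, a vague one in the whole space and a narrow one on the torus, and subtracts the projection of the first from the second. The remainder is a nonnegative measure that records the escaping mass, and an action identity then identifies both parts. No control of the transitions between the two regions is needed.

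For periodic arrays we apply this construction to the gap in Fenchel's inequality along the periodic Mather measure. The retained part gives $\fa(V)$, and the action identity says that the periodic coefficient is $\fa(V)$ minus the escaping mass. We then identify the escaping part through a continuous macroscopic profile, which is constant along $\bar b$. For Bernoulli defects we use the occupation measure of the optimal diffusion. An action identity shows that the mass retained near the defects vanishes and that the escaping mass projects onto the periodic Mather measure. This allows us to evaluate Russo's formula. The additional ingredient is a bound on the effect of inserting one defect which is uniform over all configurations.\smallskip

Section~\ref{sec:prelim} fixes the assumptions and collects the linear estimates. Section~\ref{sec:bounds} proves the insertion bound and defines $\fa(V)$. Section~\ref{sec:per} treats periodic arrays, and Section~\ref{sec:ber} treats Bernoulli defects. Section~\ref{sec:further} discusses the sharpness of the hypotheses and gives an example.

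\section{Preliminaries}\label{sec:prelim}
\numberwithin{equation}{section}
\setcounter{equation}{0}

\subsection{Notation and standing assumptions}

Throughout, $d\geqslant2$, $\TT^d=\R^d/\Z^d$, and periodic means $\Z^d$--periodic. We write $B_\rho(x)$ for open balls, $B_\rho=B_\rho(0)$, and $Y_R=[-R/2,R/2)^d$ for integer $R$. We assume:
\begin{itemize}
\item[(A)] $A$ is a smooth periodic field of symmetric positive definite matrices;
\item[(H1)] $H$ is smooth and periodic in $x$;
\item[(H2)] $\Lambda^{-1}I\leqslant D^2_{pp}H\leqslant\Lambda I$ and $|D_xH|\leqslant\Lambda(1+|p|^2)$ for some $\Lambda\geqslant1$;
\item[(V)] $V$ is Lipschitz, with compact support in $B_r$, where $r>1$.
\end{itemize}
We set $G:=H-V$, $|p|_A^2:=A(x)p\cdot p$, and $V_S:=\sum_{k\in S}V(\cdot-k)$ for $S\subset\Z^d$.

Solutions and subsolutions are classical. If $-\tr(AD^2u)+H(x,Du)=f$ in $B_1(x_0)$, then
\begin{equation}\label{eq:interior}
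 \|Du\|_{C^{1,1/2}(B_{1/2}(x_0))}\leqslant C,
\end{equation}
where $C$ depends only on $A$, $H$ and a bound for $\|f\|_{W^{1,\infty}}$. The gradient bound is proved in \cite[Section~3]{AT15}, and the rest follows from linear theory. The estimate also holds if a bounded term $\lambda u$, with $0<\lambda\leqslant1$, is added to the equation.

\subsection{Critical values}

Let $c(H)$ be the unique constant for which
\[
 -\tr(AD^2\chi)+H(x,D\chi)=c(H)
\]
has a periodic solution $\chi$. Define $c_R$ in the same way, with $H-V_{R\Z^d}$ in place of $H$ and $R\Z^d$--periodic solutions.

Let $\omega\subset\Z^d$ contain each site independently with probability $\eta\in(0,1)$, and let $u^\lambda$ be the bounded solution of
\[
 \lambda u^\lambda-\tr(AD^2u^\lambda)+H(x,Du^\lambda)=V_\omega\qquad\text{in }\R^d.
\]
The homogenization theorem \cite{LS,KRV,AT14}, applied after a uniform random shift in the unit cube, gives a deterministic constant $c_\eta$ such that
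\begin{equation}\label{eq:hom}
 \sup_{B_{1/\lambda}}|\lambda u^\lambda+c_\eta|\longrightarrow0\qquad\text{in probability as }\lambda\to0^+.
\end{equation}
If $H$ is replaced by $H(x,q+\cdot)$, the constants $c(H)$, $c_R$ and $c_\eta$ become the effective Hamiltonians at the slope $q$. These are convex and coercive in $q$. All three constants are nondecreasing in the Hamiltonian.

For a Hamiltonian $F$, the free critical value $c_f(F)$ is the infimum of the numbers $c$ for which $-\tr(AD^2u)+F(x,Du)\leqslant c$ has a solution $u\in C^2(\R^d)$. No growth condition is imposed. We set
\[
 c_*:=\sup\{c_f(H-V_S):S\subset\Z^d\text{ finite}\}.
\]
Neither $c_f(G)$ nor $c_*$ depends on the slope $q$. If $V\geqslant0$, then $c_f(G)\leqslant c_*=c_f(H)$.

\subsection{The Mather measure and the reduced equation}

Set
\begin{gather*}
 b(x):=-D_pH(x,D\chi),\qquad \cL:=\tr(AD^2)+b\cdot D,\\
 Q(x,p):=H(x,D\chi+p)-H(x,D\chi)+b\cdot p,\qquad
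 \cF[w]:=-\cL w+Q(x,Dw).
\end{gather*}
Then $\cF[w]=f$ if and only if $u=\chi+w$ solves $-\tr(AD^2u)+H(x,Du)-f=c(H)$. The function $Q\geqslant0$ is the gap in Fenchel's inequality for the momentum $D\chi+p$ and the velocity $-b$. We often omit its first argument.

For $w\in C^2$, define
\[
 \cL_w:=\cL-D_pQ(Dw)\cdot D,\qquad
 Q_w(p):=Q(Dw+p)-Q(Dw)-D_pQ(Dw)\cdot p.
\]
By (H2) there are constants $0<\kappa\leqslant K$, independent of $w$, such that
\begin{equation}\label{eq:diff}
 \cF[w+z]-\cF[w]=-\cL_wz+Q_w(Dz),\qquad
 \kappa|p|_A^2\leqslant Q_w(p)\leqslant K|p|_A^2.
\end{equation}
Consequently, if $\cF[w+z]-\cF[w]=g$, then
\begin{equation}\label{eq:exp}
 \cL_w e^{-\kappa z}\leqslant\kappa g\,e^{-\kappa z},\qquad
 -\cL_w\zeta\geqslant g\,e^{-Kz}\quad\text{for }\zeta:=\frac{1-e^{-Kz}}K\leqslant z.
\end{equation}

The operator $\cL$ has a unique invariant probability measure on $\TT^d$, with a smooth positive density $m$. It is the projected Mather measure of the viscous problem \cite{Go}. The \emph{effective drift} is
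\[
 \bar b:=\int_{\TT^d}b\,m\,dx.
\]
For $n\in\R^d$, the Fredholm alternative gives a function $y_n$ such that
\begin{equation}\label{eq:yn}
 \cL y_n=n\cdot\bar b,\qquad y_n(x)-n\cdot x\ \text{ is periodic}.
\end{equation}
The field $mb-\dv(mA)-\bar b$ is divergence free and has zero mean. Hence it is the divergence of a smooth periodic skew-symmetric matrix, and
\[
 \cA:=m\cL=\dv(MD\,\cdot)+\bar b\cdot D,
\]
where $M$ is smooth and periodic, with symmetric part $mA$.

\begin{lemma}\label{lem:drift}
If $c_f(G)<c(H)$, then $\bar b\ne0$. Moreover, $c_f(H)<c(H)$ if and only if $\bar b\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\bar b=0$ and $\cF[\psi]\leqslant V-\delta$ with $\delta>0$. Multiply by $m\theta^2$, where $\theta\in C_c^\infty(\R^d\setminus\overline B_r)$, and integrate. By \eqref{eq:diff} and Young's inequality, $\delta\int m\theta^2\leqslant C\int|D\theta|^2$. This fails for large dilations of $\theta$. The same argument applies with $V=0$. Conversely, if $\bar b\ne0$, then $\cF[\eps y_{\bar b}]\leqslant-\eps|\bar b|^2+C\eps^2$, which is negative for small $\eps>0$.
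\end{proof}

\subsection{Heat kernel bounds}

Let $P_t:=e^{t\cA}$, with kernel $\Gamma_t(x,y)$. We pass to a moving frame, as in the analysis of periodic drifts in \cite{No}. The function $v(t,x)=P_tf(x-t\bar b)$ solves $\partial_tv=\dv(M(x-t\bar b)Dv)$. The Aronson and Nash estimates \cite{Ar} therefore give, for all $t>0$ and some $\vartheta\in(0,1)$,
\begin{gather}
 C^{-1}t^{-d/2}e^{-C|x+t\bar b-y|^2/t}\leqslant\Gamma_t(x,y)\leqslant Ct^{-d/2}e^{-|x+t\bar b-y|^2/(Ct)},\label{eq:gauss}\\
 |P_tf(x)-P_tf(y)|\leqslant C\|f\|_\infty\big(|x-y|/\sqrt t\big)^\vartheta.\label{eq:nash}
\end{gather}
We call the problem \emph{transient} if $\bar b\ne0$ or $d\geqslant3$.

\begin{lemma}\label{lem:heat}
In the transient case the following hold.
\begin{itemize}
\item[(i)] If $T\geqslant1$, then $\int_T^\infty P_t|\sigma|\,dt\leqslant CT^{-1/2}\|\sigma\|_{L^1(\R^d)}$.
\item[(ii)] If $\sigma$ is $R\Z^d$--periodic and $1\leqslant T\leqslant T'\leqslant R^2$, then
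\[
 \int_T^{T'}P_t|\sigma|\,dt\leqslant C\big(T^{-1/2}+\sqrt{T'}/R\big)\|\sigma\|_{L^1(Y_R)}.
\]
\item[(iii)] If $f$ is $R\Z^d$--periodic, then $\osc P_{R^2}f\leqslant(1-C^{-1})\osc f$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\leqslant R^2$, the kernel $\Gamma_t^R(x,y):=\sum_{k\in\Z^d}\Gamma_t(x,y+Rk)$ is at most
\[
 Ct^{-d/2}\exp\big(-\dist(x+t\bar b-y,R\Z^d)^2/(Ct)\big).
\]
This proves (ii) when $d\geqslant3$. If $d=2$, we may suppose that $\bar b_1\ne0$. For $s\leqslant R^2$, the integral of $\Gamma_t^R(x,y)$ over $t\in[s,2s]\cap[0,R^2]$ is at most
\[
 \frac Cs\int_s^{2s}e^{-\dist(x_1+t\bar b_1-y_1,R\Z)^2/(Cs)}\,dt\leqslant\frac Cs\Big(1+\frac sR\Big)\sqrt s.
\]
Summing over $s=2^jT\leqslant T'$ proves (ii). The same computation without periodization proves (i). Finally, \eqref{eq:gauss} gives $\Gamma^R_{R^2}\geqslant C^{-1}R^{-d}$, which implies (iii).
\end{proof}

\section{Bounds for the insertion of a defect}\label{sec:bounds}

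\subsection{Dirichlet problems and occupation measures}

Fix $\delta,\Lambda_0>0$. Let $\cS$ be the class of functions $f$ such that $\|f\|_{W^{1,\infty}(\R^d)}\leqslant\Lambda_0$ and $\cF[\psi]\leqslant f-\delta$ for some $\psi\in C^2(\R^d)$. Constants in this subsection may depend on $\delta$ and $\Lambda_0$, but not on $f$ or on the radius $N\geqslant1$.

For $f\in\cS$, the problem
\begin{equation}\label{eq:dir}
 \cF[w]=f\quad\text{in }B_N,\qquad w=0\quad\text{on }\partial B_N
\end{equation}
has a unique solution $w\in C^{2,1/2}(\overline B_N)$, and $w\leqslant CN$. Indeed, $\psi-\max_{\overline B_N}\psi$ is a nonpositive subsolution, and $L(N-x_1)$ is a nonnegative supersolution for large $L$. For a nonlinearity with quadratic growth in the gradient, there is a solution between ordered sub- and supersolutions \cite{AC}. Uniqueness follows from the maximum principle.

We also solve the Dirichlet problem with right-hand side $f-\delta$ in $B_{N+1}$. From now on $\psi$ denotes this solution. By \eqref{eq:interior},
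\[
 \cF[\psi]=f-\delta,\qquad|D\psi|\leqslant C\qquad\text{in }\overline B_N.
\]

Let $\mu_x$ be the expected occupation measure of the diffusion with generator $\cL_w$, started at $x$ and stopped on $\partial B_N$. Let $\pi_x$ be its exit distribution. For $\phi\in C^2(\overline B_N)$,
\begin{equation}\label{eq:green}
 \phi(x)=-\int\cL_w\phi\,d\mu_x+\int\phi\,d\pi_x.
\end{equation}
The function $x\mapsto\mu_x(E)$ solves $-\cL_wu=\one_E$ with zero boundary values. For $k\in B_N$, put
\[
 \Phi_k:=\exp\big(-\kappa(\psi-w)+\kappa(\psi-w)(k)\big).
\]
By \eqref{eq:exp},
\begin{equation}\label{eq:lyap}
 \cL_w\Phi_k\leqslant-\kappa\delta\,\Phi_k.
\end{equation}

\begin{lemma}\label{lem:occ}
Let $f\in\cS$, $x\in B_N$ and $\rho\geqslant1$.
\begin{itemize}
\item[(i)] $\mu_x(B_N)\leqslant CN$.
\item[(ii)] If $B_{\rho+1}(k)\subset B_N$, then $\mu_x(B_\rho(k))\leqslant C_\rho\min\{1,\Phi_k(x)\}$.
\item[(iii)] If $B_{\rho+2}(k)\subset B_N$, $y\in B_\rho(k)$ and $0<s\leqslant1/2$, then $\mu_x(B_\rho(k))\leqslant C_{\rho,s}\,\mu_x(B_s(y))$.
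\end{itemize}
\end{lemma}

\begin{proof}
(i). By \eqref{eq:diff}, $\cL_w(\psi-w)\geqslant\delta$. Hence \eqref{eq:green} gives $\delta\mu_x(B_N)\leqslant\max_{\overline B_N}\psi-\psi(x)+w(x)\leqslant CN$.

(ii). By \eqref{eq:interior}, $\Phi_k$ lies between two positive constants on $\overline B_\rho(k)$. From \eqref{eq:green} and \eqref{eq:lyap} we get $\mu_x(B_\rho(k))\leqslant C_\rho\Phi_k(x)$. The left-hand side is therefore bounded for $x\in\overline B_\rho(k)$, and then for all $x$ by the maximum principle.

(iii). The drift of $\cL_w$ is uniformly bounded on $B_{\rho+1}(k)$. A local barrier and the weak Harnack inequality give $\mu_x(B_s(y))\geqslant C_{\rho,s}^{-1}$ for $x\in\overline B_\rho(k)$. For such $x$ the claim follows from (ii). The maximum principle extends it to $B_N\setminus\overline B_\rho(k)$.
\end{proof}

The next estimate is uniform in the background potential $f$. This uniformity is what permits an arbitrary configuration of other defects.

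\begin{prop}\label{prop:insert}
Let $f$ and $f+U$ belong to $\cS$, where $U$ is supported in $B_r(k)$ and $B_{r+1}(k)\subset B_N$. Let $w$ and $w+z$ be the corresponding solutions of \eqref{eq:dir}, and let $\mu_x$ be associated with $w$. Then, for $x\in B_N$ and $\eps>0$,
\begin{gather}
 z(x)=\int\big(U-Q_w(Dz)\big)\,d\mu_x,\label{eq:ins1}\\
 |z(x)|+\int Q_w(Dz)\,d\mu_x\leqslant C\mu_x(B_r(k))\leqslant C',\label{eq:ins2}\\
 \int_{\{|z|\leqslant\eps\}}Q_w(Dz)\,d\mu_x\leqslant C\eps\,\mu_x(B_r(k)).\label{eq:ins3}
\end{gather}
\end{prop}

\begin{proof}
Identity \eqref{eq:ins1} follows from \eqref{eq:diff} and \eqref{eq:green}. With Lemma~\ref{lem:occ}(ii), it gives $z(x)\leqslant C\mu_x(B_r(k))\leqslant C'$. Exchanging $f$ and $f+U$ gives $-z\leqslant C'$.

Since $z$ is now bounded, \eqref{eq:exp} yields $-\cL_w\zeta\geqslant-C\one_{B_r(k)}$. Hence $z(x)\geqslant\zeta(x)\geqslant-C\mu_x(B_r(k))$. Inserting this in \eqref{eq:ins1} proves \eqref{eq:ins2}.

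Let $g(s):=\eps(\sqrt{\eps^2+s^2}-\eps)$. Then $g\geqslant0$, $g(0)=0$, $|g'|\leqslant\eps$ and $g''\geqslant2^{-3/2}\one_{[-\eps,\eps]}$. Applying \eqref{eq:green} to $g(z)$ gives
\[
 \int g''(z)|Dz|_A^2\,d\mu_x=\int g'(z)\big(U-Q_w(Dz)\big)\,d\mu_x-g(z(x))\leqslant C\eps\,\mu_x(B_r(k)).
\]
This proves \eqref{eq:ins3}.
\end{proof}

\subsection{The problem with one defect}

We now consider
\begin{equation}\tag{$\mathrm{HJ}_V$}\label{eq:one}
 \cF[w]=V\qquad\text{in }\R^d.
\end{equation}
For a solution $w$, we write $\sigma:=-\cA w=m\,(V-Q(Dw))$.

\begin{lemma}\label{lem:one}
Suppose that the problem is transient, and let $w$ solve \eqref{eq:one}.
\begin{itemize}
\item[(i)] If $Dw\in L^2$, then $w-\int_0^\infty P_t\sigma\,dt$ is constant, and the integral vanishes at infinity.
\item[(ii)] If $w$ vanishes at infinity, then it is the only solution that does so, and $\|Dw\|_{L^2}^2\leqslant Ce^{K\|w\|_\infty}\|V\|_{L^1}$. Moreover, for $g\in C^1(\R)$ with $g(0)=0$,
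\begin{equation}\label{eq:test}
 \int g'(w)\,|Dw|_A^2\,m\,dx=\int g(w)\,\sigma\,dx.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i). By \eqref{eq:interior}, $Dw$ and $\sigma$ are bounded and Lipschitz. Since $Dw\in L^2$ and $\sigma\in L^1$, both vanish at infinity. By Lemma~\ref{lem:heat}(i), the integral $\tilde w:=\int_0^\infty P_t\sigma\,dt$ converges uniformly, vanishes at infinity and solves $-\cA\tilde w=\sigma$. Interior estimates show that $D\tilde w$ vanishes at infinity too.

Put $v:=w-\tilde w$. For $k\in\Z^d$, the function $v(\cdot+k)-v$ is annihilated by $\cA$ and vanishes at infinity. Hence it is zero. Thus $v$ is periodic and $\cA v=0$, so $v$ is constant.

(ii). The difference of two solutions satisfies a linear equation without zeroth-order term. Uniqueness follows from the maximum principle.

Identity \eqref{eq:test} holds for Lipschitz, piecewise $C^1$ functions $g$ that vanish near $0$. Indeed, $g(w)$ then has compact support, and the term containing $\bar b$ integrates to zero. Take $g(s)=\operatorname{sign}(s)(e^{K(|s|-\eps)_+}-1)$. Since $g'=K(|g|+1)$ for $|s|>\eps$, we obtain
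\[
 K\int_{\{|w|>\eps\}}|Dw|_A^2\,m\,dx\leqslant e^{K\|w\|_\infty}\int|V|\,m\,dx.
\]
Letting $\eps\to0$ gives the energy bound. The general case of \eqref{eq:test} follows by dominated convergence, using the functions $g(\operatorname{sign}(s)(|s|-\eps)_+)$.
\end{proof}

In the transient case, we denote by $w_V$ the solution of \eqref{eq:one} that vanishes at infinity, when it exists. The \emph{scattering amplitude} is
\begin{equation}\label{eq:a}
 \fa(V):=\int_{\R^d}\big(V-Q(Dw_V)\big)\,m\,dx.
\end{equation}
Choosing $g(s)=1-e^{-Ks}$ in \eqref{eq:test} gives
\begin{equation}\label{eq:apos}
 \int Ve^{-Kw_V}m\,dx\leqslant\fa(V)\leqslant\int Vm\,dx.
\end{equation}
In particular, $\fa(V)>0$ when $V\geqslant0$ and $V\not\equiv0$.

\begin{prop}\label{prop:local}
Let $\bar b\ne0$. Consider a sequence of data as in Proposition~\ref{prop:insert}, with $k_j\in\Z^d$, $U_j=V(\cdot-k_j)$ and $N_j-|k_j|\to\infty$. Suppose that $Dw_j(\cdot+k_j)\to0$ locally uniformly. Then $w_V$ exists, and $z_j(\cdot+k_j)\to w_V$ in $C^1_{\rm loc}(\R^d)$.
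\end{prop}

\begin{proof}
Translate by $k_j$. By \eqref{eq:interior} and \eqref{eq:ins2}, along any subsequence we can extract limits $z$ of $z_j$ and $\Phi$ of $\Phi_{k_j}$ in $C^2_{\rm loc}$. The function $\log\Phi$ is Lipschitz, and
\[
 \cF[z]=V,\qquad\cL\Phi\leqslant-\kappa\delta\,\Phi,\qquad|z|\leqslant C\min\{1,\Phi\}.
\]
The last bound comes from Lemma~\ref{lem:occ}(ii).

It follows that $P_t\Phi\leqslant e^{-t/C}\Phi$, so $P_t|z|\to0$ pointwise as $t\to\infty$. The same is true for $\zeta=(1-e^{-Kz})/K$. We also have $-\cA z\leqslant C\one_{B_r}$ and, by \eqref{eq:exp}, $-\cA\zeta\geqslant-C\one_{B_r}$. Duhamel's formula and $\zeta\leqslant z$ now give $|z|\leqslant C\int_0^\infty P_t\one_{B_r}\,dt$. By Lemma~\ref{lem:heat}(i), the right-hand side vanishes at infinity. Thus $z=w_V$, and uniqueness gives convergence of the whole sequence.
\end{proof}

\begin{cor}\label{cor:exist}
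If $c_f(G)<c(H)$, then $w_{sV}$ exists for every $s\in[0,1]$, and $\sup_{s\in[0,1]}|\fa(sV)|<\infty$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:drift}, $\bar b\ne0$, and $0$ and $V$ belong to a common class $\cS$. Since $\cF$ is convex, so does $sV$. Apply Proposition~\ref{prop:local} with $f=0$, $w=0$ and $U=sV$. The bound \eqref{eq:ins2} is uniform in $s$, and Lemma~\ref{lem:one}(ii) bounds the energy.
\end{proof}

\section{Periodic arrays and loss of energy}\label{sec:per}

We call the problem \emph{resonant} if $d=2$, $\bar b\ne0$, and $n\cdot\bar b=0$ for some primitive vector $n\in\Z^2$. In that case, with $y:=y_n$ as in \eqref{eq:yn}, we define the positive constants
\[
 \alpha:=\int_{\TT^2}|Dy|_A^2\,m\,dx,\qquad
 \beta:=\frac12\int_{\TT^2}D^2_{pp}H(x,D\chi)Dy\cdot Dy\;m\,dx,\qquad
 \gamma:=\frac{4\alpha^2}\beta.
\]
Let
\[
 \Theta(t):=\begin{cases}\sqrt t\,\tan\sqrt t&\text{if }0\leqslant t<\pi^2/4,\\
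 -\sqrt{-t}\,\tanh\sqrt{-t}&\text{if }t<0.\end{cases}
\]
This is an increasing bijection from $(-\infty,\pi^2/4)$ onto $\R$, and $\Theta(t)>t$ for $t\ne0$.

\begin{theorem}\label{thm:per}
Assume that $c_f(G)<c(H)$ or that $V\geqslant0$. Then
\[
 e:=\lim_{R\to\infty}R^d\big(c(H)-c_R\big)
\]
exists. In the transient case $w_V$ exists as well. Moreover:
\begin{itemize}
\item[(i)] if the problem is transient and not resonant, then $e=\fa(V)$;
\item[(ii)] if it is resonant, then $e=\gamma\,\Theta^{-1}(\fa(V)/\gamma)$, and $e<\fa(V)$ unless $\fa(V)=0$;
\item[(iii)] if $d=2$ and $\bar b=0$, then $e=0$.
\end{itemize}
\end{theorem}

To obtain an a priori bound we will vary the strength of the defect. For $s\in[0,1]$ and $R>2r$, let $e_R(s)$ be the value of $R^d(c(H)-c_R)$ for the potential $sV$. Thus
\begin{equation}\label{eq:cellR}
 \cF[w_R]=sV_{R\Z^d}-R^{-d}e_R(s)
\end{equation}
has an $R\Z^d$--periodic solution $w_R$, which we take with zero mean. Define the measure
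\[
 \nu_R:=\one_{Y_R}\,Q(Dw_R)\,m\,dx.
\]
Integrating \eqref{eq:cellR} against $m$ gives
\begin{equation}\label{eq:actionR}
 e_R(s)=s\int Vm\,dx-\nu_R(\R^d).
\end{equation}

In the next two subsections we fix a sequence $R\to\infty$ and numbers $s_R\to s$ in $[0,1]$ such that
\begin{equation}\label{eq:seq}
 e_R(s_R)\longrightarrow e\in\R.
\end{equation}
We let $w_R$ and $\nu_R$ correspond to $s_R$, and we pass to subsequences freely. Put $\sigma_R:=-\cA w_R$. By \eqref{eq:interior} and \eqref{eq:actionR},
\begin{equation}\label{eq:bdd}
 \|Dw_R\|_{L^2(Y_R)}+\|\sigma_R\|_{L^1(Y_R)}+\|\sigma_R\|_\infty\leqslant C.
\end{equation}

\subsection{The limiting decomposition}

Let $\tau_R(x):=x/R+\Z^d\in\TT^d$. The following proposition is the counterpart of \cite[Proposition~3.3]{Dav}.

\begin{prop}\label{prop:decomp}
Along a subsequence, $Dw_R\to Dw$ locally uniformly, where $\cF[w]=sV$ and $Dw\in L^2(\R^d)$. Moreover, $\nu_R\to\nu:=Q(Dw)\,m\,dx$ vaguely in $\R^d$, and $(\tau_R)_\#\nu_R$ converges narrowly to a measure $\hat\nu$ on $\TT^d$. The measure
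\[
 \nu_\infty:=\hat\nu-\nu(\R^d)\,\delta_0
\]
is nonnegative. With $\sigma:=-\cA w$ and $\fa:=\int\sigma\,dx$, one has
\begin{equation}\label{eq:action}
 e=\fa-\nu_\infty(\TT^d)
\end{equation}
and
\begin{equation}\label{eq:hatsigma}
 (\tau_R)_\#(\one_{Y_R}\sigma_R\,dx)\longrightarrow\hat\sigma:=\fa\,\delta_0-\nu_\infty-e\,dX\qquad\text{weakly-}{*}.
\end{equation}
\end{prop}

\begin{proof}
The limits exist by \eqref{eq:interior} and \eqref{eq:bdd}, and Fatou's lemma gives $Dw\in L^2$. Let $g\in C(\TT^d)$ be nonnegative, and let $\theta\in C_c(\R^d)$ satisfy $0\leqslant\theta\leqslant1$. Then
\[
 \int g\,d\hat\nu\geqslant\lim_R\int\theta(x)\,g(x/R)\,d\nu_R=g(0)\int\theta\,d\nu.
\]
Letting $\theta\uparrow1$ shows that $\nu_\infty\geqslant0$. Since $\fa=s\int Vm-\nu(\R^d)$, identity \eqref{eq:action} is the limit of \eqref{eq:actionR}. Finally, on $Y_R$ we have $\sigma_R\,dx=m\,(s_RV-R^{-d}e_R(s_R))\,dx-\nu_R$, which gives \eqref{eq:hatsigma}.
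\end{proof}

\subsection{Identification of the escaping part}

In this subsection the problem is transient. By Lemma~\ref{lem:one}, we may take $w=w_{sV}$, so that $\fa=\fa(sV)$. We first show that, apart from $w$, the functions $w_R$ vary only on the scale $R$.

\begin{lemma}\label{lem:profile}
Along a subsequence, there is $W\in C(\TT^d)\cap H^1(\TT^d)$ such that
\begin{equation}\label{eq:profile}
 \sup_{x\in Y_R}|w_R(x)-w(x)-W(x/R)|\longrightarrow0.
\end{equation}
If the problem is not resonant, $W$ is constant. If it is resonant, $W(X)=h(n\cdot X)$ with $h\in H^1(\TT^1)$.
\end{lemma}

\begin{proof}
We have $w_R=P_Tw_R+\int_0^TP_t\sigma_R\,dt$ for every $T>0$. By \eqref{eq:bdd} and Lemma~\ref{lem:heat}(ii), $\|w_R-P_1w_R\|_\infty\leqslant C$ and
\begin{equation}\label{eq:TT}
 \|P_Tw_R-P_{T'}w_R\|_\infty\leqslant C\big(T^{-1/2}+\sqrt{T'}/R\big)\qquad(1\leqslant T\leqslant T'\leqslant R^2).
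\end{equation}
Lemma~\ref{lem:heat}(iii) then gives $\osc w_R\leqslant(1-C^{-1})\osc w_R+C$. Hence $w_R$ is uniformly bounded.

For each integer $j\geqslant1$, the functions $X\mapsto(P_{R^2/j^2}w_R)(RX)$ are equicontinuous by \eqref{eq:nash}. Along a diagonal subsequence they converge uniformly to some $W_j$. By \eqref{eq:TT}, $\|W_j-W_{j'}\|_\infty\leqslant C/j$ for $j'\geqslant j$. So $W_j$ converges uniformly to a continuous function $W$. Using \eqref{eq:TT} once more, we get
\begin{equation}\label{eq:far}
 \limsup_R\|P_Tw_R-W(\cdot/R)\|_\infty\leqslant CT^{-1/2}\qquad\text{for every }T\geqslant1.
\end{equation}

We claim that $\sup_{Y_{3R/2}}|\sigma_R-\sigma|\to0$. On bounded sets this follows from Proposition~\ref{prop:decomp}. Let $x_R\in Y_{3R/2}$ with $|x_R|\to\infty$. Then $\dist(x_R,R\Z^d)\to\infty$. Translate $w_R$ by a lattice point nearest to $x_R$. Up to constants, the translates are precompact in $C^2_{\rm loc}$, and each limit solves $\cF[v]=0$ with $Dv\in L^2$. By Lemma~\ref{lem:one}, $v$ is constant. Hence $\sigma_R(x_R)\to0$. Since also $\sigma(x_R)\to0$, the claim follows.

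By the claim and \eqref{eq:gauss}, for fixed $T$ we have $\int_0^TP_t(\sigma_R-\sigma)\,dt\to0$ uniformly on $Y_R$. By Lemmas~\ref{lem:heat}(i) and~\ref{lem:one}(i), $\|w-\int_0^TP_t\sigma\,dt\|_\infty\leqslant CT^{-1/2}$. Together with \eqref{eq:far}, and letting $T\to\infty$, this proves \eqref{eq:profile}.

In particular, $w_R(R\,\cdot)\to W$ in $L^2(\TT^d)$. The Dirichlet energy of $w_R(R\,\cdot)$ on $\TT^d$ is at most $CR^{2-d}$. Thus $W\in H^1$, and $W$ is constant if $d\geqslant3$. If $d=2$ and $g\in C^\infty(\TT^2)$, then
\[
 R\int_{\TT^2}w_R(RX)\,\bar b\cdot Dg\,dX=\int_{Y_R}\Big(\sigma_R\,g(x/R)-\frac1RMDw_R\cdot Dg(x/R)\Big)dx.
\]
The right-hand side is bounded, by \eqref{eq:bdd}. Hence $\bar b\cdot DW=0$. The orbits of $\bar b$ in $\TT^2$ are dense in the nonresonant case, and they are the fibres of $X\mapsto n\cdot X$ in the resonant case. This completes the proof.
\end{proof}

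\begin{prop}\label{prop:escape}
If the problem is not resonant, then $\nu_\infty=0$ and $e=\fa$. If it is resonant, then $\nu_\infty=\beta\,h'(n\cdot X)^2\,dX$ and $\fa=\gamma\,\Theta(e/\gamma)$.
\end{prop}

\begin{proof}
For vector fields on $\R^d$, write $(F,F'):=\int AF\cdot F'\,m\,dx$, with norm $\|\cdot\|$. Gradients of $R\Z^d$--periodic functions are set equal to zero outside $Y_R$. Then $Dw_R\rightharpoonup Dw$ weakly in $L^2$.

Since $w$ vanishes at infinity and $\sigma_R$ is bounded in $L^1(Y_R)$, we have $\int_{Y_R}\sigma_Rw\to\int\sigma w$. By \eqref{eq:test}, this limit is $\|Dw\|^2$. Hence \eqref{eq:profile} and \eqref{eq:hatsigma} give
\begin{equation}\label{eq:energy}
 \|Dw_R\|^2=\int_{Y_R}\sigma_Rw_R\,dx\longrightarrow\|Dw\|^2+\int W\,d\hat\sigma.
\end{equation}
By \eqref{eq:action}, $\hat\sigma$ has total mass zero. If $W$ is constant, we conclude that $Dw_R\to Dw$ strongly in $L^2$. Then $\nu_R(\R^d)\to\nu(\R^d)$, so $\nu_\infty=0$ and $e=\fa$. The resonant case takes three steps.\smallskip

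\emph{Step 1: the linear equation for $h$.} We have $\cA y=0$. Since $n\cdot\bar b=0$, the Fredholm alternative also gives $y^*$ such that $\cA^*y^*=0$ and $y^*-n\cdot x$ is periodic. Here $\cA^*=\dv(M^TD\,\cdot)-\bar b\cdot D$. For $\phi\in C^\infty(\TT^1)$, the functions $\phi_R:=\phi(y/R)$ and $\phi_R^*:=\phi(y^*/R)$ are $R\Z^2$--periodic. They differ from $\phi(n\cdot x/R)$ by $O(1/R)$, and
\[
 \cA\phi_R=R^{-2}\phi''(y/R)\,m|Dy|_A^2,\qquad
 \cA^*\phi_R^*=R^{-2}\phi''(y^*/R)\,m|Dy^*|_A^2.
\]
Passing to the limit in $\int_{Y_R}\phi_R^*\cA\phi_R=\int_{Y_R}\phi_R\cA^*\phi_R^*$, with $\phi$ nonconstant, shows that $\int_{\TT^2}m|Dy^*|_A^2=\alpha$. Passing to the limit in $\int_{Y_R}\sigma_R\phi_R^*=-\int_{Y_R}w_R\cA^*\phi_R^*$ then gives
\begin{equation}\label{eq:weakh}
 \int\phi(n\cdot X)\,d\hat\sigma=\alpha\int_0^1h'\phi'.
\end{equation}
The mollifications of $h$ converge uniformly and in $H^1$. Hence $\int W\,d\hat\sigma=\alpha\int_0^1(h')^2$.\smallskip

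\emph{Step 2: strong convergence.} Integrate the identity
\[
 \cA(w_R\phi_R)=w_R\cA\phi_R+\phi_R\cA w_R+2mADw_R\cdot D\phi_R
\]
over $Y_R$. By \eqref{eq:weakh}, we get $(Dw_R,D\phi_R)\to\alpha\int h'\phi'$. Also $\|D\phi_R\|^2\to\alpha\int(\phi')^2$. Since $D\phi_R$ is bounded in $L^2$ and tends to zero uniformly, $\int|Dw||D\phi_R|\to0$. Combining these limits with \eqref{eq:energy}, we obtain
\[
 \|Dw_R-Dw-D\phi_R\|^2\longrightarrow\alpha\int_0^1(h'-\phi')^2.
\]
By (H2),
\[
 |Q(p)-Q(p')|\leqslant\Lambda(|p|+|p'|)|p-p'|,\qquad|Q(p+p')-Q(p)-Q(p')|\leqslant\Lambda|p||p'|.
\]
Therefore, if $\|h'-\phi'\|_{L^2}\leqslant1$,
\[
 \limsup_R\int\big|Q(Dw_R)-Q(Dw)-Q(D\phi_R)\big|\,m\,dx\leqslant C\|h'-\phi'\|_{L^2}.
\]
By Taylor's formula, the image under $\tau_R$ of $Q(D\phi_R)\,m\,dx$ converges to $\beta\phi'(n\cdot X)^2\,dX$. The distance in total variation between this measure and $\nu_\infty$ is thus at most $C\|h'-\phi'\|_{L^2}$. Letting $\phi\to h$ in $H^1$ proves the formula for $\nu_\infty$.\smallskip

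\emph{Step 3: the dispersion relation.} Identity \eqref{eq:weakh} now reads
\[
 -\alpha h''+\beta(h')^2=\fa\,\delta_0-e\qquad\text{on }\TT^1.
\]
Hence $h$ is smooth on $[0,1]$, and $h'(0^+)-h'(1^-)=-\fa/\alpha$. The positive function $\Xi:=\exp(-\beta h/\alpha)$ satisfies
\[
 \Xi''=-\frac{4e}\gamma\,\Xi\ \text{ on }(0,1),\qquad\Xi(0)=\Xi(1),\qquad\Xi'(0^+)-\Xi'(1^-)=\frac{4\fa}\gamma\,\Xi(0).
\]
This is the Kronig--Penney problem \cite{KP}. Write $e/\gamma=\xi^2$, with $\xi$ real or imaginary. Positivity on $[0,1]$ forces $\xi^2<\pi^2/4$. Then $\Xi(t)$ is a multiple of $\cos(\xi(2t-1))$, and the jump condition becomes $\xi\tan\xi=\fa/\gamma$.
\end{proof}

\subsection{Proof of the periodic expansion}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
By \eqref{eq:actionR}, $e_R(1)$ is bounded from above. We first bound it from below. If $V\geqslant0$, then $e_R(1)\geqslant0$ by monotonicity.

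Suppose instead that $c_f(G)<c(H)$. The problem is then transient, by Lemma~\ref{lem:drift}. By Corollary~\ref{cor:exist} and Proposition~\ref{prop:escape}, there is $L>0$ such that every limit $e$ as in \eqref{eq:seq} satisfies $e>-L$. The function $e_R(\cdot)$ is continuous by comparison, and $e_R(0)=0$. If $e_R(1)<-L$ for infinitely many $R$, we could choose $s_R$ with $e_R(s_R)=-L$, a contradiction.

Thus $e_R(1)$ is bounded, and we can apply the preceding results with $s_R=1$. In the transient case, Proposition~\ref{prop:decomp} and Lemma~\ref{lem:one} show that $w_V$ exists. Proposition~\ref{prop:escape} identifies every accumulation point of $e_R(1)$. This proves (i) and (ii).

Finally, let $d=2$ and $\bar b=0$. By Lemma~\ref{lem:drift}, we are in the case $V\geqslant0$. Let $w$ and $\sigma$ be as in Proposition~\ref{prop:decomp}. Choose $\theta\in C_c^\infty(\R^2)$ equal to one on $B_1$. Then
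\[
 \Big|\int\sigma\,\theta(x/\rho)\,dx\Big|=\frac1\rho\Big|\int MDw\cdot D\theta(x/\rho)\,dx\Big|\leqslant C\|Dw\|_{L^2(\R^2\setminus B_\rho)}.
\]
Letting $\rho\to\infty$ gives $\int\sigma=0$. By \eqref{eq:action}, every accumulation point of $e_R(1)$ is nonpositive. Since $e_R(1)\geqslant0$, this proves (iii).
\end{proof}

\section{Expansion for Bernoulli defects}\label{sec:ber}

\begin{theorem}\label{thm:ber}
Assume that $c_*<c(H)$, which is the case if $V\geqslant0$ and $\bar b\ne0$. Then $w_V$ exists, and
\[
 c_\eta=c(H)-\fa(V)\,\eta+o(\eta)\qquad\text{as }\eta\to0^+.
\]
\end{theorem}

Since $c_f(G)\leqslant c_*$, we have $\bar b\ne0$, and Corollary~\ref{cor:exist} gives $w_V$. We write $\fa:=\fa(V)$.

The plan is to raise the density of defects from $0$ to $\eta$ in a large ball, while subtracting the constant $\fa\eta$ from the potential. We show that the two effects cancel to first order. This comparison of partial derivatives is in the spirit of \cite{AG}. Russo's formula in a finite box is used in a similar way in \cite{Ku}.

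Choose $\varphi\in C_c^\infty(B_r)$ with $\varphi\geqslant|V|+\one_{B_1}$, and define $\varphi_S$ in the same way as $V_S$. Choose $\delta,t_0>0$ and $\eta_0\in(0,1/2]$ so that
\[
 3\delta<c(H)-c_*,\qquad t_0\,\varphi_{\Z^d}\leqslant\delta,\qquad|\fa|\eta_0\leqslant\delta.
\]
For finite $S$ and $0\leqslant\eta\leqslant\eta_0$, the potentials $V_S-\fa\eta$ and $V_S-t_0\varphi_S-\fa\eta$ then belong to a single class $\cS$.

Let $Z_N:=\{k\in\Z^d:B_{r+1}(k)\subset B_N\}$ and $S:=\omega\cap Z_N$. In this section, $w$ solves \eqref{eq:dir} with $f=V_S-\fa\eta$, and $\mu_x$ is its occupation measure. For $k\in Z_N\setminus S$, let $z_k$ be the change in $w$ when $k$ is added to $S$. For $x\in B_N$, put
\[
 F(\eta):=\E\,w(x).
\]
The function $F$ depends also on $N$ and $x$, and $F(0)=0$.

By the implicit function theorem, $w(x)$ is continuously differentiable with respect to a constant added to $f$, with derivative $\mu_x(B_N)$. Differentiating the finite sum that defines $F$ gives Russo's formula:
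\begin{equation}\label{eq:russo}
 F'(\eta)=\frac1{1-\eta}\,\E\sum_{k\in Z_N\setminus S}z_k(x)-\fa\,\E\,\mu_x(B_N).
\end{equation}
By \eqref{eq:ins2} and Lemma~\ref{lem:occ}(i), $\sum_k|z_k(x)|\leqslant CN$ and $|z_k|\leqslant C$. From \eqref{eq:russo} and the Efron--Stein inequality \cite{ES}, we deduce
\begin{equation}\label{eq:rough}
 |\E\,w(x)|\leqslant C\eta N,\qquad
 \operatorname{Var}w(x)\leqslant\eta\,\E\sum_{k\in Z_N\setminus S}z_k(x)^2\leqslant CN.
\end{equation}
The same bounds hold for the solution $\tilde w$ of \eqref{eq:dir} with $f=V_S-t_0\varphi_S-\fa\eta$.

\subsection{Retained and escaping mass}

For a function $g$, possibly random, write
\[
 \langle g\rangle:=\frac1N\,\E\int g\,d\mu_x.
\]
By Lemma~\ref{lem:occ}(i), $\langle1\rangle\leqslant C$. In this subsection, limits are taken along an arbitrary sequence of triples $(\eta,N,x)$ with $\eta\to0$, $N\to\infty$ and $x\in B_N$.

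The next proposition says that no mass is retained near the defects or near the boundary, and that the escaping mass projects onto the Mather measure.

\begin{prop}\label{prop:mass}
The following hold.
\begin{itemize}
\item[(i)] $\langle\varphi_S\rangle+\langle|Dw|^2\rangle\leqslant C\eta$.
\item[(ii)] $\langle g\rangle-\langle1\rangle\int_{\TT^d}g\,m\,dx\to0$ for every $g\in C(\TT^d)$.
\item[(iii)] $\langle\one_{B_N\setminus B_{N-\rho}}\rangle\to0$ for every fixed $\rho\geqslant1$.
\end{itemize}
\end{prop}

\begin{proof}
(i). Apply \eqref{eq:diff} and \eqref{eq:green} to $\tilde w-w$. This gives $t_0\int\varphi_S\,d\mu_x\leqslant w(x)-\tilde w(x)$, and \eqref{eq:rough} yields $\langle\varphi_S\rangle\leqslant C\eta$. Taking $z=-w$ in \eqref{eq:diff} gives the action identity
\[
 w(x)=\int\big(Q_w(-Dw)+V_S-\fa\eta\big)\,d\mu_x.
\]
Since $|V_S|\leqslant\varphi_S$, it follows from \eqref{eq:rough} that $\langle|Dw|^2\rangle\leqslant C\eta$.\smallskip

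(ii). We have $|\cL\phi-\cL_w\phi|\leqslant\Lambda|Dw||D\phi|$. By \eqref{eq:green}, (i) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:closed}
 |\langle\cL\phi\rangle|\leqslant\frac{2\|\phi\|_\infty}N+C\sqrt\eta\,\|D\phi\|_\infty
 \qquad\text{for deterministic }\phi\in C^2(\R^d).
\end{equation}
Take $\phi$ periodic. Every narrow limit of the projections of $N^{-1}\E\mu_x$ onto $\TT^d$ is then invariant for $\cL$. It is therefore a multiple of $m\,dx$, which proves (ii).\smallskip

(iii). Choose a smooth $g$ with values in $[0,1]$, equal to one on $B_N\setminus B_{N-\rho}$ and supported within distance one of this shell. A sphere meets a ball of radius $s$ in a set of area at most $Cs^{d-1}$. Hence \eqref{eq:gauss} gives $P_Tg\leqslant C\rho\,T^{-1/2}$.

The function $\phi:=\int_0^TP_tg\,dt$ satisfies $m\cL\phi=P_Tg-g$. By interior estimates, $\|\phi\|_{C^1}\leqslant C(1+T)$. So \eqref{eq:closed} gives $\limsup\langle g/m\rangle\leqslant C\rho\,T^{-1/2}$. Letting $T\to\infty$ proves (iii).
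\end{proof}

We can now evaluate the sum in \eqref{eq:russo}.

\begin{prop}\label{prop:russo}
One has $F'(\eta)/N\to0$.
\end{prop}

\begin{proof}
Fix $\eps\in(0,1)$. Choose $\ell>r$ such that
\[
 |w_V|\leqslant\eps/2\quad\text{outside }B_\ell,\qquad\int_{\R^d\setminus B_\ell}Q(Dw_V)\,m\,dx\leqslant\eps.
\]
Let $\theta$ be continuous, with $\one_{B_\ell}\leqslant\theta\leqslant\one_{B_{\ell+1}}$. Put $g:=V-\theta\,Q(Dw_V)$ and $g_k:=g(\cdot-k)$. The function $g^\#:=\sum_{k\in\Z^d}g_k$ is continuous and periodic, and $|\int_{\TT^d}g^\#m-\fa|\leqslant\eps$.

Given $\rho\geqslant\ell+1$ and $\tau>0$, call a site $k\in\Z^d$ \emph{good} if
\[
 B_{\rho+2}(k)\subset B_N,\qquad k\notin S,\qquad|Dw|\leqslant\tau\ \text{ on }B_\rho(k).
\]
By Proposition~\ref{prop:local} and an argument by contradiction, we can fix $\rho$ and $\tau$, independently of $N$, $S$ and $\eta$, so that at every good site
\[
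 |z_k|\leqslant\eps\ \text{ on }\partial B_\ell(k),\qquad
 \big|Q_w(Dz_k)-Q(Dw_V(\cdot-k))\big|\leqslant\eps\ell^{-d}\ \text{ on }B_{\ell+1}(k).
\]
Outside $B_\ell(k)$, the function $z_k$ solves a linear equation without zeroth-order term. So $|z_k|\leqslant\eps$ in $B_N\setminus B_\ell(k)$. By \eqref{eq:ins1} and \eqref{eq:ins3},
\[
 \Big|z_k(x)-\int g_k\,d\mu_x\Big|\leqslant\eps\ell^{-d}\mu_x(B_{\ell+1}(k))+C\eps\,\mu_x(B_r(k)).
\]
The sum of these errors over all good sites is at most $C\eps N$, with $C$ independent of $\eps$.

For any other site, $|\int g_k\,d\mu_x|$ is at most $C_\eps\mu_x(B_\rho(k))$. So is $|z_k(x)|$, when it is defined. There are three cases.
\begin{itemize}
\item If $B_{\rho+2}(k)\not\subset B_N$, then $B_\rho(k)$ does not meet $B_{N-2\rho-2}$.
\item If $B_{\rho+2}(k)\subset B_N$ and $k\in S$, Lemma~\ref{lem:occ}(iii) gives $\mu_x(B_\rho(k))\leqslant C_\eps\int\varphi(\cdot-k)\,d\mu_x$.
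\item In the remaining case, $|Dw(y)|>\tau$ at some $y\in B_\rho(k)$. By \eqref{eq:interior}, $|Dw|\geqslant\tau/2$ on a ball $B_s(y)$, where $s\leqslant1/2$ depends only on $\tau$. Lemma~\ref{lem:occ}(iii) then gives $\mu_x(B_\rho(k))\leqslant C_\eps\int_{B_{\rho+1}(k)}|Dw|^2\,d\mu_x$.
\end{itemize}
Summing over $k$ and taking expectations, we obtain
\[
 \Big|\frac1N\,\E\sum_{k\in Z_N\setminus S}z_k(x)-\langle g^\#\rangle\Big|
 \leqslant C\eps+C_\eps\big\langle\one_{B_N\setminus B_{N-2\rho-2}}+\varphi_S+|Dw|^2\big\rangle.
\]
By Proposition~\ref{prop:mass}, the last term tends to zero, and $\limsup|\langle g^\#\rangle-\fa\langle1\rangle|\leqslant C\eps$. Since $\eps$ is arbitrary, the conclusion follows from \eqref{eq:russo}.
\end{proof}

\subsection{Proof of the Bernoulli expansion}

\begin{proof}[Proof of Theorem~\ref{thm:ber}]
Fix $\eps\in(0,1)$. The sequences in Proposition~\ref{prop:russo} were arbitrary. Hence there are $\eta_1>0$ and $N_1$ such that $|F'(\eta)|\leqslant\eps N$ whenever $\eta\leqslant\eta_1$, $N\geqslant N_1$ and $x\in B_N$. Fix $\eta\in(0,\eta_1]$. Since $F(0)=0$,
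\[
 |\E\,w(x)|\leqslant\eps\eta N\qquad\text{for }x\in B_N,\ N\geqslant N_1.
\]
By \eqref{eq:interior}, $w$ is $C$--Lipschitz on $\overline B_{N/2}$. This ball has an $(\eps\eta N/C)$--net whose cardinality is bounded independently of $N$. By \eqref{eq:rough} and Chebyshev's inequality, $|w|\leqslant3\eps\eta N$ on $\overline B_{N/2}$ with probability tending to one as $N\to\infty$.

Set $v:=u^{1/N}-\chi+Nc_\eta$. By \eqref{eq:hom}, with probability tending to one,
\[
 |v|\leqslant\eps\eta N,\qquad\big|\cF[v]-V_\omega+c(H)-c_\eta\big|\leqslant\eps\eta\qquad\text{on }\overline B_{N/2}.
\]
Take $N$ large and a configuration for which all these bounds hold. On $B_{N/2}$ we have $V_\omega=V_S$ and $|v-w|\leqslant4\eps\eta N$.

The function $v-w-40\eps\eta|x|^2/N$ is larger at the origin than on $\partial B_{N/2}$, so it has an interior maximum. At that point $|Dv-Dw|\leqslant40\eps\eta$ and $D^2v\leqslant D^2w+80\eps\eta N^{-1}I$. Since $|Dw|\leqslant C$, we get $\cF[v]\geqslant\cF[w]-C\eps\eta$ there. As $\cF[w]=V_S-\fa\eta$, this means that
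\[
 c(H)-c_\eta\leqslant\fa\eta+C\eps\eta.
\]
An interior minimum of $v-w+40\eps\eta|x|^2/N$ gives $c(H)-c_\eta\geqslant\fa\eta-C\eps\eta$ in the same way. The constant $C$ is independent of $\eps$ and $\eta$, so the theorem is proved.
\end{proof}

\section{Further properties and an example}\label{sec:further}

\subsection{The limits at order zero}

The hypotheses on the free critical values cannot be dropped.

\begin{prop}\label{prop:zero}
For every $V$ satisfying {\rm(V)},
\[
 \lim_{R\to\infty}c_R=\max\{c(H),c_f(G)\},\qquad\lim_{\eta\to0^+}c_\eta=\max\{c(H),c_*\}.
\]
Moreover, $c_\eta\geqslant c_*$ for every $\eta\in(0,1)$.
\end{prop}

\begin{proof}
By \eqref{eq:interior}, the normalized solutions of the cell problems defining $c_R$ converge along subsequences to entire solutions for $G$. Hence $\liminf c_R\geqslant c_f(G)$.

By \eqref{eq:interior} and \eqref{eq:hom}, almost surely a subsequence of $u^\lambda-u^\lambda(0)$ converges to an entire solution for $H-V_\omega$ at the level $c_\eta$. Almost surely, $\omega$ contains translates of each finite set $S$ surrounded by arbitrarily wide empty regions. Translating and passing to the limit gives $c_\eta\geqslant c_f(H-V_S)$. Thus $c_\eta\geqslant c_*$.

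If $c(H)>c_*$, then $c_\eta\to c(H)$ by Theorem~\ref{thm:ber}. Suppose that $c(H)\leqslant c_*$, and let $\eps>0$. By continuity and coercivity, there are slopes $q_\pm$, pointing in opposite directions, at which the periodic effective Hamiltonian equals $c_*+\eps$. Theorem~\ref{thm:ber} applies to $H(x,q_\pm+\cdot)$. Convexity in the slope then gives $\limsup c_\eta\leqslant c_*+\eps$. The proof for $c_R$ is the same, using Theorem~\ref{thm:per}.
\end{proof}

\begin{cor}\label{cor:table}
Let $V\geqslant0$. Then both limits in \eqref{eq:L} exist and are given by the table in the Introduction. If $V\not\equiv0$, they differ exactly when the problem is resonant, or when $d\geqslant3$ and $\bar b=0$.
\end{cor}

\begin{proof}
If $\bar b=0$, then $c_*=c_f(H)=c(H)$ by Lemma~\ref{lem:drift}. Since $c_*\leqslant c_\eta\leqslant c(H)$, we have $c_\eta=c(H)$ for every $\eta\in(0,1)$. The other entries come from Theorems~\ref{thm:per} and~\ref{thm:ber}. The last assertion follows from \eqref{eq:apos}.
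\end{proof}

\subsection{A constant drift in the plane}

\begin{example}
Let $d=2$, $A=I$ and $H(p)=|p+q|^2$ with $q\ne0$. Let $V\geqslant0$ and $V\not\equiv0$. Then $\chi=0$, $m=1$, $\bar b=-2q$ and $Q(p)=|p|^2$. The function $u:=e^{-w_V}$ solves
\[
 -\Delta u+2q\cdot Du+Vu=0,\qquad u\to1\ \text{ at infinity},
\]
and \eqref{eq:test} gives $\fa(V)=\int Vu\,dx$. For every such $q$,
\[
 c_\eta=|q|^2-\fa(V)\,\eta+o(\eta).
\]
If $q$ has irrational direction, then also $c_R=|q|^2-\fa(V)R^{-2}+o(R^{-2})$.

If instead $q\cdot n=0$ for a primitive $n\in\Z^2$, then $\alpha=\beta=|n|^2$, and
\[
 c_R=|q|^2-4|n|^2\xi^2R^{-2}+o(R^{-2}),\qquad4|n|^2\,\xi\tan\xi=\fa(V),\quad0<\xi<\pi/2.
\]
This coefficient is smaller than $\fa(V)$. It is also smaller than $\pi^2|n|^2$, however large the defect is. The periodic and the random coefficients therefore differ on a dense set of slopes, and agree at almost every slope.
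\end{example}

For potentials that take negative values, we have not determined the first-order behavior at the thresholds $c_f(G)=c(H)$ and $c_*=c(H)$. Degenerate diffusions are also outside the scope of our proofs, which use uniform ellipticity throughout.

\end{document}
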